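\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{pathagain}{Theorem \ref{thm:path}}
\newtheorem*{cycleagain}{Theorem \ref{thm:cycle}}

\newcommand\ex{\mathrm{ex}}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\def\lc{\left\lceil}
\def\rc{\right\rceil}
\def\lf{\left\lfloor}
\def\rf{\right\rfloor}

\title{Short proofs for the connected Tur\'an numbers\\ of Berge paths and Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Berge path or cycle in a hypergraph is a path or cycle whose edges lie in distinct hyperedges. For $k\ge 2r+2\ge 8$ and large $n$, Zhao, Gerbner and Zhou found the largest size of a connected $n$-vertex $r$-uniform hypergraph with no Berge path on $k$ vertices. We give a short proof of their theorem in its full range. Its only outside ingredient is K\H{o}nig's matching theorem.

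We also give a short proof of their companion theorem on $2$-connected hypergraphs with no Berge cycle of length at least $k$, using classical results of Fan and Kopylov on graphs.
\end{abstract}

\section{Introduction}

An \textit{$r$-graph} $\cH$ is a family of $r$-element subsets, called \textit{hyperedges}, of a finite vertex set $V(\cH)$. We write $e(\cH)$ for the number of hyperedges. A \textit{Berge copy} of a graph $F$ in $\cH$ is a copy of $F$ on vertices of $\cH$, together with an assignment of distinct hyperedges to its edges such that every edge is contained in its hyperedge. These vertices and hyperedges are the \textit{defining} ones. Berge paths and Berge cycles are Berge copies of paths and cycles, and $P_k$ is the path on $k$ vertices.

The \textit{incidence graph} $I(\cH)$ has the vertices and the hyperedges of $\cH$ as its \textit{nodes}, and joins each hyperedge to the vertices it contains. We call $\cH$ \textit{connected} or \textit{$2$-connected} if $I(\cH)$ is. Thus $2$-connected means connected with no cut vertex and no cut hyperedge. Let $\ex_r^{conn}(n,\textup{Berge-}P_k)$ be the largest size of a connected $n$-vertex $r$-graph containing no Berge copy of $P_k$.

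For graphs, the subject begins with Erd\H{o}s and Gallai \cite{EG}, who bounded the size of graphs with no long path or no long cycle. Kopylov \cite{K} solved the path problem for connected graphs and the cycle problem for $2$-connected graphs. Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS} described the extremal connected graphs.

The Erd\H{o}s--Gallai bound was carried over to Berge paths by Gy\H{o}ri, Katona and Lemons \cite{GKL} and by Davoodi, Gy\H{o}ri, Methuku and Tompkins \cite{DGMT}. The connected problem was first studied by Gy\H{o}ri, Methuku, Salia, Tompkins and Vizer \cite{GMSTV}. For large $n$ it was solved by F\"uredi, Kostochka and Luo \cite{FKL2} when $k\ge 4r+1$, and by Gy\H{o}ri, Salia and Zamora \cite{GSZ} when $k\ge 2r+14$. The final form of this result is the following.

\begin{thm}[Zhao, Gerbner and Zhou \cite{ZGZ}]\label{thm:path}
Let $k\ge 2r+2\ge 8$. If $n$ is large enough in terms of $r$ and $k$, then
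\[
\ex_r^{conn}(n,\textup{Berge-}P_k)=\binom{\lf k/2\rf-1}{r-1}\left(n-\lc k/2\rc\right)+\binom{\lc k/2\rc}{r}.
\]
\end{thm}

This value is attained by the following $n$-vertex $r$-graph $\cH(n,k,r)$. Fix vertex sets $L\subset L'$ with $|L|=\lf k/2\rf-1$ and $|L'|=\lc k/2\rc$. The hyperedges are the $r$-subsets of $L'$ and the $r$-sets with exactly one vertex outside $L$. Smaller values of $k$ behave differently. They were treated by Zhang, Broersma, Gy\H{o}ri, Tompkins and Wang \cite{ZBGTW} and by Li and Luo \cite{LL}.

The corresponding statement for cycles was proved in \cite{FKL2} for $k\ge 4r$, and then extended as follows. Here $\cH(n,k+1,r)$ attains the bound.

\begin{thm}[Zhao, Gerbner and Zhou \cite{ZGZ}]\label{thm:cycle}
Let $k\ge 2r+2\ge 8$, and let $n$ be large enough in terms of $r$ and $k$. Every $2$-connected $n$-vertex $r$-graph $\cH$ without Berge cycles of length at least $k$ satisfies
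\[
e(\cH)\le\binom{\lf (k-1)/2\rf}{r-1}\left(n-\lc (k+1)/2\rc\right)+\binom{\lc (k+1)/2\rc}{r}.
\]
\end{thm}

The proofs in \cite{ZGZ} are the only ones we know that address these ranges. They replace $\cH$ by a red-blue graph, following \cite{FKL,GMP}, and apply theorems of Ai, Lei, Ning and Shi \cite{ALNS} on the Kelmans operation. This graph need not inherit the connectivity of $\cH$, so its components and blocks have to be classified. For cycles, this takes a long case analysis and the stability theorems of F\"uredi, Kostochka and Verstra\"ete \cite{FKV}.

We give shorter proofs of both theorems. For Theorem \ref{thm:path}, we fix a longest Berge path \emph{before} passing to a graph, and build the graph from the other hyperedges. Once some vertices of low degree are discarded, every vertex off the path has exactly $\lf k/2\rf-1$ neighbours, all on the path. Many vertices therefore have the same neighbourhood, which plays the role of $L$, and a second count gives the exact bound. No extremal theorem for graphs is used. This also closes a small gap in \cite{ZGZ} at $k=2r+2$; see Section \ref{sec:remarks}. For Theorem \ref{thm:cycle}, we show that a densest part of the graph is automatically $2$-connected.

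Several ingredients come from earlier work. Deleting low-degree vertices and examining a longest path is the strategy of \cite{GSZ}, and the rotation we use is a special case of P\'osa's \cite{P}. Li and Luo \cite{LL} set aside a longest Berge cycle in much the way we set aside a path. For cycles, the idea that two dense blocks create a long Berge cycle is from \cite{ZGZ}, and the final count follows \cite{FKL}.

Section \ref{sec:prelim} contains two lemmas. Theorem \ref{thm:path} is proved in Section \ref{sec:path}, and Theorem \ref{thm:cycle} in Section \ref{sec:cycle}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r\ge3$ and $V=V(\cH)$. We say that a graph is \textit{embedded} in $\cH$ if it is given as a Berge copy in $\cH$. Its paths and cycles are then Berge paths and Berge cycles, and we also view them as paths and cycles of $I(\cH)$. Put
\[
f(d)=\max\left\{d,\binom{d}{r-1}\right\}.
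\]

The first lemma is a variant of the red-blue lemma of F\"uredi, Kostochka and Luo \cite{FKL} and of Gerbner, Methuku and Palmer \cite{GMP}. The difference is that we ignore the pairs inside a prescribed set $X$.

\begin{lemma}\label{lem:count}
Let $\cH$ be an $r$-graph and let $X\subseteq V$. There are a red-blue graph $G$ on $V$, embedded in $\cH$, and a family $\cF$ of $e(\cH)$ sets, each of which is either
\begin{itemize}
\item a blue edge not contained in $X$, or
\item an $r$-set in which every pair not contained in $X$ is a red edge.
\end{itemize}
Let $g(U)$ count the members of $\cF$ contained in $U$. Then $g(V)=e(\cH)$ and $g(X)\le\binom{|X|}{r}$. Moreover, if $v\in U\setminus X$ has degree $d$ in $G[U]$, then
\begin{equation}\label{eq:cost}
g(U)-g(U\setminus\{v\})\le f(d).
\end{equation}
\end{lemma}

\begin{proof}
Form a bipartite graph by joining each pair not contained in $X$ to the hyperedges that contain it. By K\H{o}nig's theorem, it has a matching and a vertex cover $T$ such that $T$ consists of exactly one end of each matching edge. The matched pairs form an embedded graph $G$. Colour a matched pair red if it belongs to $T$, and blue otherwise.

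To obtain $\cF$, replace each hyperedge in $T$ by the blue pair matched to it, and keep the other hyperedges. A kept hyperedge is not in $T$, so all its pairs not contained in $X$ belong to $T$ and are red.

The statements about $g(V)$ and $g(X)$ are immediate. If $i$ of the $d$ edges at $v$ are blue, then the left side of \eqref{eq:cost} is at most $i+\binom{d-i}{r-1}$. This is convex in $i$, so it is largest at $i=0$ or $i=d$.
\end{proof}

We call the left side of \eqref{eq:cost} the \textit{cost} of deleting $v$. Suppose that $t\ge r$ and $D=\binom{t}{r-1}$. Then $f(t)=D$, and $f(d)\le D-1$ for $d<t$. So a vertex of degree at most $t$ costs at most $D$, and the following two deletions cost at most $D-\frac12$ per vertex:
\begin{itemize}
\item deleting a vertex outside $X$ of degree less than $t$;
\item deleting two adjacent vertices outside $X$, both of degree $t$.
\end{itemize}
Indeed, in the latter case the second vertex has degree $t-1$ once the first is gone. We call these deletions \textit{cheap}. Degrees always refer to the graph induced by the vertices still present.

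The second lemma is a standard use of connectivity; compare \cite{GSZ,LL}.

\begin{lemma}\label{lem:join}
Suppose that a connected $r$-graph $\cH$ contains a Berge cycle $C$ on $q$ vertices and a Berge path $P$ on $\ell$ vertices with no common defining vertex or defining hyperedge. Then $\cH$ contains a Berge path on at least $q+\ell/2$ vertices.
\end{lemma}

\begin{proof}
Let $R$ be a shortest path from $P$ to $C$ in $I(\cH)$. One of the two subpaths of $P$ from an end of $P$ to $R$ contains at least $\ell/2$ vertices of $\cH$. Follow this subpath, then $R$, and then go around $C$ through all its nodes. If the last node is a hyperedge, drop it.
\end{proof}

\section{The connected Tur\'an number of Berge paths}\label{sec:path}

We recall the statement to be proved.

\begin{pathagain}
Let $k\ge 2r+2\ge 8$. If $n$ is large enough in terms of $r$ and $k$, then
\[
\ex_r^{conn}(n,\textup{Berge-}P_k)=\binom{\lf k/2\rf-1}{r-1}\left(n-\lc k/2\rc\right)+\binom{\lc k/2\rc}{r}.
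\]
\end{pathagain}

\begin{proof}
Put $t=\lf k/2\rf-1\ge r$ and $D=\binom{t}{r-1}$, so that $k\in\{2t+2,2t+3\}$. By Pascal's rule, the claimed value equals
\begin{equation}\label{eq:value}
\binom tr+D(n-t)+
\begin{cases}
0&\text{if } k=2t+2,\\
\binom{t}{r-2}&\text{if } k=2t+3.
\end{cases}
\end{equation}
The $r$-graph $\cH(n,k,r)$ is connected and has this size. Removing $L$ from a Berge path in it leaves at most $t+1$ segments. Each is a single vertex, except that for odd $k$ one may be the pair $L'\setminus L$. So the path has at most $k-1$ vertices, which proves the lower bound.

For the upper bound, let $\cH$ be a connected $n$-vertex $r$-graph with no Berge path on $k$ vertices. We may assume that $e(\cH)\ge D(n-k)$.

\begin{clm}\label{clm:hub}
The complete bipartite graph $K_{t,3k}$ can be embedded in $\cH$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $P$ be a longest Berge path and $X$ its set of defining vertices, so $|X|\le 2t+2$. Remove the defining hyperedges of $P$, and apply Lemma \ref{lem:count} to the remaining $r$-graph and $X$. Make cheap deletions in $G$ for as long as possible, and let $X\cup W$ be what is left, where $W\cap X=\emptyset$. In $G[X\cup W]$, every vertex of $W$ has degree at least $t$, and no two adjacent vertices of $W$ both have degree $t$.

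Let $Q=v_1\dots v_p$ be any longest path in $G[W]$. All neighbours of $v_p$ in $W$ lie on $Q$. Let $j$ be the number of its neighbours in $X$. We show that
\begin{equation}\label{eq:end}
v_p\text{ has degree }t,\text{ and is adjacent to }v_{p-2}\text{ if }p\ge3.
\end{equation}

Suppose that $j\ge1$. No two of the $j$ neighbours are consecutive on $P$, since otherwise we could insert $v_p$ between them. At least $p$ vertices of $P$ precede the first of these neighbours, since otherwise replacing them by $Q$ would lengthen $P$. Likewise, at least $p$ vertices follow the last one. Hence $2p+2j-1\le 2t+2$, that is, $(p-1)+j\le t$. As $v_p$ has degree at least $t$, it has degree exactly $t$ and is adjacent to all other vertices of $Q$.

Suppose that $j=0$, and let $v_i$ be the first neighbour of $v_p$ on $Q$. The cycle $v_i\dots v_p$ contains all neighbours of $v_p$, so it has $q\ge t+1$ vertices. Lemma \ref{lem:join} gives $q+|X|/2\le |X|$, so $q\le t+1$. Thus $v_p$ has degree $t$ and is adjacent to all other vertices of the cycle. This proves \eqref{eq:end}.

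If $p\ge2$, then by \eqref{eq:end} we can swap the last two vertices of $Q$ and get another longest path. Applying \eqref{eq:end} to it shows that $v_{p-1}$ also has degree $t$, a contradiction. So $W$ is independent, and by \eqref{eq:end} each of its vertices has exactly $t$ neighbours, all in $X$. Adding up the costs gives
\[
D(n-k)\le e(\cH)\le k+g(V)\le k+\binom kr+D|W|+\left(D-\tfrac12\right)(n-|W|),
\]
and therefore
\begin{equation}\label{eq:W}
|W|\ge n-2\left(Dk+k+\binom kr\right).
\end{equation}
Since $X$ has fewer than $2^k$ subsets and $n$ is large, some $3k$ vertices of $W$ have the same neighbourhood.
\end{proof}

Fix an embedded $K_{t,3k}$, and let $A$ be its class of size $t$. It is a union of $3k$ stars with leaf set $A$. Each hyperedge, and each vertex outside $A$, is used by at most one of these stars. So if we forbid at most $2k$ nodes of $I(\cH)$ outside $A$, then at least $k$ stars remain available. From them we can form a Berge path of any of the following kinds, avoiding the forbidden nodes:
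\begin{itemize}
\item[(a)] one on $2t+1$ vertices;
\item[(b)] one on $2t$ vertices, starting at a prescribed vertex of $A$;
\item[(c)] one on $2t-1$ vertices, joining two prescribed vertices of $A$.
\end{itemize}

Now apply Lemma \ref{lem:count} afresh, to the whole of $\cH$ with $X=A$. From here on, $G$ and $g$ refer to this application. Delete vertices outside $A$ of degree at most $t$ for as long as possible, and let $A\cup Z$ be what is left, where $Z\cap A=\emptyset$. Every vertex of $Z$ has degree at least $t+1$ in $G[A\cup Z]$, and so has a neighbour in $Z$.

\begin{clm}\label{clm:core}
Either $Z=\emptyset$, or $k=2t+3$ and $|Z|=2$.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose that $Z\neq\emptyset$, and let $v_1\dots v_p$ be a longest path in $G[Z]$. Then $2\le p<k$. If $v_p$ has no neighbour in $A$, then its first neighbour on this path closes a cycle in $G[Z]$ with at least $t+2$ and fewer than $k$ vertices. Apply Lemma \ref{lem:join} to this cycle and a path of kind (a) avoiding its nodes. We get a Berge path on at least $2t+3\ge k$ vertices, a contradiction.

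So $v_p$ has a neighbour $a\in A$. Continuing $v_1\dots v_pa$ by a path of kind (b) gives a Berge path on $p+2t$ vertices. This forces $p=2$ and $k=2t+3$. Hence $G[Z]$ is a matching, and every vertex of $Z$ is adjacent to all of $A$. If $G[Z]$ had two edges $uv$ and $u'v'$, we could take distinct $a,a'\in A$ and join $uva$ to $a'v'u'$ by a path of kind (c). The result would have $2t+3=k$ vertices. Thus $|Z|=2$.
\end{proof}

By Claim \ref{clm:core}, all $n-t$ vertices outside $A$ can be deleted at cost at most $D$ each, with at most one exception. The exception occurs only for $k=2t+3$. It is the first deleted vertex of $Z$, which costs at most $f(t+1)=D+\binom{t}{r-2}$. Since $g(A)\le\binom tr$, we conclude that $e(\cH)=g(V)$ is at most \eqref{eq:value}.
\end{proof}

\section{The $2$-connected Tur\'an number of long Berge cycles}\label{sec:cycle}

Besides Menger's theorem, this section uses two classical results on graphs.

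\begin{thm}[Fan \cite{F}]\label{thm:fan}
Let $x$ and $y$ be distinct vertices of a $2$-connected graph. If the other vertices have average degree at least $d$, then some $x$--$y$ path has at least $d$ edges.
\end{thm}

\begin{thm}[Kopylov \cite{K}]\label{thm:kop}
Let $k\ge5$ and $t=\lf(k-1)/2\rf$. Let $F$ be a $2$-connected graph with at least $k$ vertices and no cycle of length at least $k$. Then for some $s$ with $k-t\le s\le k-2$, we can reduce $F$ to $s$ vertices by repeatedly deleting a vertex of degree at most $k-s$.
\end{thm}

Theorem \ref{thm:kop} is stated in \cite[Theorem 5.1]{FKL} for edge-maximal $F$, and its conclusion passes to spanning subgraphs. The first alternative given there yields $s=k-t$.

The next lemma is the only place where we need $\cH$ to be $2$-connected.

\begin{lemma}\label{lem:glue}
Let $G$ be embedded in a $2$-connected $r$-graph $\cH$, and let $d\ge2$. Let $F_1$ and $F_2$ be subgraphs of $G$ with at least two vertices each and at most one vertex in common. Suppose that in each $F_i$ any two vertices are joined by a path with at least $d$ edges. Then $\cH$ has a Berge cycle of length at least $2d$.
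\end{lemma}

\begin{proof}
Let $I_i$ be the set of defining vertices and defining hyperedges of $F_i$. In $I(\cH)$ we choose two disjoint $I_1$--$I_2$ paths $R$ and $R'$ with no inner node in $I_1\cup I_2$. If $I_1\cap I_2=\emptyset$, they are given by Menger's theorem. Otherwise $I_1\cap I_2$ is a single vertex $c$. Then we take $R=c$, and let $R'$ be a shortest path from $I_1\setminus\{c\}$ to $I_2\setminus\{c\}$ in $I(\cH)-c$.

Let $x$ and $y$ be the ends of $R$ and $R'$ in $I_i$. Represent a vertex by itself, and a hyperedge by either end of its edge in $F_i$. We can choose the representatives $x'$ and $y'$ of $x$ and $y$ to be distinct. A longest $x'$--$y'$ path in $F_i$ has at least $2d$ edges when viewed in $I(\cH)$. If $x$ is a hyperedge, then either it is the second node of this path and we drop $x'$, or it is not on the path and we prepend it. Treat $y$ in the same way. This gives an $x$--$y$ path inside $I_i$, and we have lost at most one edge for each hyperedge among $x,y$.

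The sets $I_1$ and $I_2$ share no hyperedge, and no two hyperedges are adjacent in $I(\cH)$. So each of $R$ and $R'$ has at least as many edges as it has ends that are hyperedges. The four paths therefore form a cycle of length at least $4d$ in $I(\cH)$, which is a Berge cycle of length at least $2d$.
\end{proof}

We can now prove the second theorem.

\begin{cycleagain}
Let $k\ge 2r+2\ge 8$, and let $n$ be large enough in terms of $r$ and $k$. Every $2$-connected $n$-vertex $r$-graph $\cH$ without Berge cycles of length at least $k$ satisfies
\[
e(\cH)\le\binom{\lf (k-1)/2\rf}{r-1}\left(n-\lc (k+1)/2\rc\right)+\binom{\lc (k+1)/2\rc}{r}.
\]
\end{cycleagain}

\begin{proof}
Put $t=\lf(k-1)/2\rf\ge r$, $D=\binom{t}{r-1}$ and $m=k-t=\lc(k+1)/2\rc\ge r+2$. We must show that $e(\cH)\le\binom mr+D(n-m)$, so we may assume that $e(\cH)\ge D(n-k)$.

Apply Lemma \ref{lem:count} with $X=\emptyset$. Then $G$ has no cycle of length at least $k$, and every member of $\cF$ is a blue edge or a red $r$-clique. For nonempty $U\subseteq V$, let
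\[
\psi(U)=g(U)-\left(D-\tfrac12\right)(|U|-1).
\]
Note that $\psi$ vanishes on single vertices and does not decrease under cheap deletions. Call $U$ \textit{critical} if $|U|\ge2$ and $\psi(U')<\psi(U)$ for every nonempty proper subset $U'$ of $U$. For critical $U$, the graph $G[U]$ admits no cheap deletion. Hence it has minimum degree at least $t$, and no two adjacent vertices of degree $t$.

\begin{clm}\label{clm:critical}
If $U$ is critical, then $G[U]$ is $2$-connected.
\end{clm}

\begin{proof}[Proof of Claim]
Let $U$ be a smallest counterexample. Then $U$ is the union of two proper subsets $U_1$ and $U_2$ that share exactly one vertex, and every edge of $G[U]$ lies in one of them. Each member of $\cF$ inside $U$ lies in exactly one $U_i$, so $\psi(U)=\psi(U_1)+\psi(U_2)$. Since $U$ is critical, both summands are positive. Choose a minimal nonempty $U_i'\subseteq U_i$ with $\psi(U_i')>0$. It is critical and smaller than $U$, so $F_i=G[U_i']$ is $2$-connected.

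Let $x,y$ be distinct vertices of $F_i$. As $t\ge3$, the graph $F_i-x-y$ has an edge, and one end of that edge has degree more than $t$ in $F_i$. So the vertices other than $x$ and $y$ have average degree more than $t$. By Theorem \ref{thm:fan}, some $x$--$y$ path in $F_i$ has at least $t+1$ edges. Lemma \ref{lem:glue} now gives a Berge cycle of length at least $2t+2\ge k$, a contradiction.
\end{proof}

Let $U$ be a smallest set maximizing $\psi$. Since $2^{|U|}\ge\psi(U)\ge\psi(V)\ge n/2-Dk$ and $n$ is large, we have $|U|\ge k$. Thus $U$ is critical, and Theorem \ref{thm:kop} applies to $G[U]$ by Claim \ref{clm:critical}. The first vertex deleted in that theorem has degree at least $t$, which forces $s=k-t=m$. So $U$ can be reduced to an $m$-set $S$ by deleting vertices of degree at most $t$.

Suppose that $S$ contains $b$ blue edges. Each lies in $\binom{m-2}{r-2}\ge\binom r2$ of the $r$-subsets of $S$, and each $r$-subset contains at most $\binom r2$ of them. So at least $b$ of the $r$-subsets are not red cliques, and $g(S)\le\binom mr$. Finally, $\psi(V)\le\psi(U)$ gives
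\[
e(\cH)=g(V)\le g(U)+D(n-|U|)\le g(S)+D(n-m)\le\binom mr+D(n-m).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our proof of Theorem \ref{thm:path} works for all $n\ge k^r$. In Claim \ref{clm:hub}, the neighbourhood of a vertex of $W$ consists of $t$ inner vertices of $P$, no two of them consecutive, and there are at most $t+1$ such sets. So it suffices that $|W|\ge 3k(t+1)$. For $n\ge k^r$, this follows from \eqref{eq:W} together with $D\le k^{r-1}/8$ and $\binom kr\le k^r/6$.

The set $X$ in Lemma \ref{lem:count} matters at the threshold $k=2r+2$. The join of $K_r$ with $n-r$ isolated vertices is connected and $P_k$-free, and has $r(n-r)+\binom r2$ edges. The value in Theorem \ref{thm:path} is only $r(n-r)+1$. As this graph may be coloured entirely blue, maximizing over all connected $P_k$-free red-blue graphs cannot give the exact constant. The April 2026 version of \cite{ZGZ} treats these two values as equal in its Lemma 2.8(i). Taking $X=A$ avoids the problem, because blue edges inside $A$ are then never counted.

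For cycles, the construction $\cH(n,k+1,r)$ is still $2$-connected when $k=2r+1$. In this case Section \ref{sec:cycle} goes through except for the estimate of $g(S)$, which becomes $g(S)\le\sum_{d=0}^{r}f(d)=\binom{r+1}{2}$. This gives the bound of Theorem \ref{thm:cycle} with an extra term $\binom r2-1$. We have not determined whether that term can be removed.

\end{document}
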